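\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[The projected image of a constraint map]{The projected image of a constraint map:\\ a short proof of optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Figalli, Kim and Shahgholian proved that, in two dimensions, the projection of a constraint map onto the boundary of its target is of class $C^{2,1}$. Their proof approximates the distance part of the map, at every scale, by global solutions of the obstacle problem. We give a short proof that uses no information on the shape of the free boundary. It rests on the Harnack inequality and on an identity for the square of the complex gradient of the distance part. In the appendix, a separate argument extends the theorem to all dimensions.
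\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The purpose of this paper is to give an elementary proof of the optimal regularity theorem of Figalli, Kim and Shahgholian \cite{FKS} for the projected image of a constraint map.

Let $\Omega\subset\R^n$ ($n\geq2$) be a bounded domain, and let $M\subset\R^m$ ($m\geq 2$) be an open set with $C^\infty$ boundary. A \emph{local constraint map} is a map $u\in W^{1,2}(\Omega;\overline M)$ that minimizes
$$
\int_\Omega|Du|^2\,dx
$$
among all maps in $W^{1,2}(\Omega;\overline M)$ that agree with $u$ outside a compact subset of $\Omega$. The basic theory is due to Duzaar and Fuchs \cite{Duz,DF}. In particular, such a map solves
\begin{equation}\label{eq:EL}
\Delta u=A_u(Du,Du)\chi_{\{u\in\partial M\}},
\end{equation}
where $A$ is the second fundamental form of $\partial M$, which takes values in the normal line. For recent developments we refer to the survey \cite{FGKS}, and to \cite{Liu} for targets of low regularity.

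Let $\cN$ be an open tubular neighborhood of $\partial M$ in which the nearest point projection $\Pi$ and the signed distance $\rho$ (positive in $M$) are smooth. Where $u$ takes values in $\cN$, it is determined by its \emph{distance part} $w:=\rho\circ u$ and its \emph{projected image} $V:=\Pi\circ u$. The former solves a scalar obstacle problem and is of class $C^{1,1}$. The latter has a Lipschitz Laplacian, so linear theory gives $D^3V\in BMO_{loc}$. The question is whether $D^3V$ is bounded. This is the most one can ask, since $D^3V$ may jump across the free boundary \cite[Example 2.10]{FKS}.

In \cite{FKS}, boundedness is proved near regular free boundary points for every $n$, and without restriction for $n=2$. The difficulty there is to obtain estimates that stay uniform as regular points approach singular ones. It is overcome by combining a quantitative approximation of $w$ by global solutions (the \emph{geometric approximation property}, supplied by a theorem of Eberle and Serra, see \cite[Section 2.3]{FKS}), Sakai's classification of global solutions \cite{Sakai}, estimates for the Schwarz functions of conics, and the regularity theories for free boundaries and transmission problems. Our two-dimensional proof needs none of these.

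\medskip

Section \ref{sec:main} states the results and explains the idea. Section \ref{sec:prelim} lists the classical facts that we use, and Section \ref{sec:proj} contains the whole proof in two dimensions. Appendix \ref{app:nd}, on which that proof does not depend, treats higher dimensions.

\section{Main results}\label{sec:main}

\subsection{The image map in two dimensions}

The following is \cite[Corollary 2.7]{FKS}, that is, \cite[Theorem 2.6]{FKS} without the assumption of geometric approximation. The conclusion is stated on the open set where $\Pi\circ u$ is defined.

\begin{thm}\label{thm:2d}
Let $n=2$, and let $u\in W^{1,2}(\Omega;\overline M)$ be a local constraint map. Then $D^3(\Pi\circ u)\in L^\infty_{loc}(u^{-1}(\cN))$.
\end{thm}

It is asked in \cite[Remark 2.9]{FKS} whether this regularity is independent of the geometric approximation property. Our proof shows that it is.

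\subsection{The image map in arbitrary dimensions}

With the help of Caffarelli's classical results on the obstacle problem, we can also remove the restriction on $n$. In \cite[Theorem 2.4]{FKS}, the conclusion below is obtained when every free boundary point is regular.

\begin{thm}\label{thm:nd}
Let $n\geq2$, and let $u\in W^{1,2}(\Omega;\overline M)$ be a local constraint map such that $u\in C(B;\cN)$ for a ball $B\subset\Omega$. Then $D^3(\Pi\circ u)\in L^\infty_{loc}(B)$.
\end{thm}

\subsection{Heuristic discussion}

Consider the model system
$$
\Delta v=D_1w,\qquad \Delta w=\chi_{\{w>0\}},\qquad w\geq0
$$
in the plane, and write $\partial=\frac12(D_1-iD_2)$, $\bar\partial=\frac12(D_1+iD_2)$. Since $Dw$ vanishes on $\{w=0\}$, multiplication by $\partial w$ removes the characteristic function:
$$
2\bar\partial\big[(\partial w)^2\big]=\partial w\,\Delta w=\partial w.
$$
As $\Delta=4\bar\partial\partial$ and $D_1=\partial+\bar\partial$, it follows that
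$$
4\partial v=2(\partial w)^2+w+(\text{a holomorphic function}).
$$
The first two terms on the right vanish quadratically at every free boundary point, with a uniform constant. So at all these points, regular or singular, $v$ agrees with a quadratic polynomial up to a uniform cubic error.

In the actual problem $\Delta w=g\chi_{\{w>0\}}$, and to use the identity we must divide by $g$, which may vanish. This causes no loss, because the identity is quadratic. At distances $r\leq|g(x_0)|$ from a free boundary point $x_0$ we have $|Dw|\leq C|g(x_0)|r$, so $(\partial w)^2$ absorbs the division. At larger distances $|Dw|\leq Cr^2$, and no cancellation is needed.

The identity itself is classical. It is the complex form of the conservation law for the stress-energy tensor, and $(\partial w)^2$ is the Hopf differential of $w$; compare \cite{Helein}. The reduction to a scalar system and the distinction between scales above and below $|g(x_0)|$ are ideas of \cite[Lemmas 4.1 and 6.2]{FKS}. We prove the versions that we need.

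\section{Preliminary analysis}\label{sec:prelim}

\subsection{Notation}

We write $D$ for derivatives in $\R^n$ and $\nabla$ for derivatives in $\R^m$, and we sum over repeated indices. The unit normal to $\partial M$ pointing into $M$ is $\nu$. Balls $B_r$ are centered at the origin, and $R_{r,s}:=\{r<|x|<s\}$, which is empty if $r\geq s$.

\subsection{Known results}

The only input from the theory of constraint maps is the following.

\begin{thm}[\cite{Duz,DF}]\label{thm:DF}
In any open set where a local constraint map is continuous, it belongs to $W^{2,p}_{loc}$ for all $p<\infty$ and satisfies \eqref{eq:EL} almost everywhere. If $n=2$, it is continuous in all of $\Omega$.
\end{thm}

We use the interior $L^p$ and Schauder estimates for the Laplacian, as well as the Harnack inequality combined with the gradient estimate \cite{GT}: if $f\geq0$ in $B_{4r}$, then
\begin{equation}\label{eq:harnack}
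\sup_{B_{2r}}\,(f+r|Df|)\leq C(n)\Big(\inf_{B_{2r}}f+r^2\|\Delta f\|_{L^\infty(B_{4r})}\Big).
\end{equation}
Recall also that the gradient of a Sobolev function vanishes a.e.\ on each level set, and that functions in $W^{1,p}$, $p>n$, are differentiable a.e.\ \cite{EG}.

Finally, if $P$ is a homogeneous harmonic polynomial of degree $k$, its Kelvin transform $P(x)/|x|^{n+2k-2}$ is harmonic away from the origin. So, for $f\in W^{2,p}$, $p>n$, and $0<r<s$, Green's formula reads
\begin{equation}\label{eq:green}
\int_{R_{r,s}}\frac{P\,\Delta f}{|x|^{n+2k-2}}\,dx
=\bigg[\frac1{t^{k}}\int_{\partial B_1}P(\omega)\big(x\cdot Df+(n+k-2)f\big)(t\omega)\,d\omega\bigg]_{t=r}^{t=s}.
\end{equation}

\section{Regularity of the projected image}\label{sec:proj}

\subsection{General analysis in arbitrary dimensions}\label{sec:general}

We first derive the system, and then bound the third derivatives by a singular integral of $Dw$.

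\begin{lem}\label{lem:system}
Let $u$ be a local constraint map with $u\in C(B;\cN)$ for a ball $B\subset\Omega$. Let $w=\rho\circ u$, and let $v$ be a component of $V=\Pi\circ u$. Then $v\in W^{3,p}_{loc}(B)$ and $w\in W^{2,p}_{loc}(B)$ for all $p<\infty$, and
\begin{equation}\label{eq:system}
\begin{dcases}
\Delta v=a\cdot Dw+h,\\
\Delta w=g\chi_{\{w>0\}},\quad w\geq0,
\end{dcases}
\end{equation}
where $a,h,g\in C^{1,\sigma}_{loc}(B)$ for all $\sigma\in(0,1)$.
\end{lem}

\begin{proof}
Put $N:=\nu\circ V$, so that $u=V+wN$. Since $\Pi$ and $\nabla\rho$ are constant along normal segments,
\begin{equation}\label{eq:normal}
\nabla\Pi(u)N=0,\qquad\nabla^2\Pi(u)(N,N)=0,\qquad\nabla^2\rho(u)(N,\cdot)=0.
\end{equation}
By Theorem \ref{thm:DF}, $u,V,w\in W^{2,p}_{loc}$ for all $p<\infty$, and $\Delta u$ is a.e.\ a multiple of $N$. Hence $\Delta V=\nabla^2\Pi(u)(D_ju,D_ju)\in W^{1,p}_{loc}$, and so $V,N\in W^{3,p}_{loc}$. Therefore
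$$
D_ju=T_j+(D_jw)N,\qquad\text{where } T_j:=D_jV+wD_jN\in W^{2,p}_{loc}.
$$
For $v=V^k$, \eqref{eq:normal} now gives the first equation, with
$$
a_j:=2\nabla^2\Pi^k(u)(T_j,N),\qquad h:=\nabla^2\Pi^k(u)(T_j,T_j).
$$
In $\{w>0\}$ the map $u$ is harmonic, so $\Delta w=\nabla^2\rho(u)(T_j,T_j)=:g$ there. On $\{w=0\}$ we have $Dw=0$, and thus $D^2w=0$ a.e. Finally, $a,h,g\in W^{2,p}_{loc}$ for all $p<\infty$, and we conclude by the Sobolev embedding.
\end{proof}

Fix $\sigma\in(0,1)$. Translations and dilations preserve the form of \eqref{eq:system}. So from now on we consider a solution in a neighborhood of $\overline{B_5}$, with the regularity stated in Lemma \ref{lem:system}, and we estimate $D^3v$ at the origin. No sign condition on $g$, and no relation between $a$ and $g$, is assumed. The constants $C$, and those implicit in $O(\cdot)$, depend only on $n$, $\sigma$ and an upper bound for
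$$
\|v\|_{C^1(B_5)}+\|w\|_{C^1(B_5)}+\|g\|_{C^{0,1}(B_5)}+\|a\|_{C^{1,\sigma}(B_5)}+\|h\|_{C^{1,\sigma}(B_5)}.
$$
Let $\Gamma:=\partial\{w>0\}\cap B_5$ be the free boundary, and set
$$
\gamma:=|g(0)|,\qquad d:=\min\big\{1,\tfrac12\dist(0,\Gamma)\big\}.
$$

\begin{lem}\label{lem:growth}
If $d<1$, then
\begin{equation}\label{eq:outer}
w(x)+|x||Dw(x)|\leq C|x|^2(\gamma+|x|)\quad\text{for }d\leq|x|\leq1.
\end{equation}
If $d>0$, then
\begin{equation}\label{eq:inner}
|Dw(x)-Dw(0)-D^2w(0)x|\leq Cd^{-\sigma}|x|^{1+\sigma}\quad\text{for }|x|\leq d.
\end{equation}
In all cases, $\|D^2w\|_{L^\infty(B_1)}\leq C$.
\end{lem}

\begin{proof}
Suppose $d<1$, and let $r\in[d,1]$ be positive. Then $w$ vanishes somewhere in $\overline{B_{2r}}$, and $|\Delta w|\leq C(\gamma+r)$ in $B_{4r}$. By \eqref{eq:harnack}, $w+r|Dw|\leq Cr^2(\gamma+r)$ in $B_{2r}$, which gives \eqref{eq:outer}.

Suppose $d>0$. Then $w\leq Cd^2$ in $B_{2d}$, by the above if $d<1$ and trivially if $d=1$. In this ball either $w\equiv0$ or $\Delta w=g$, so the Schauder estimate gives
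$$
|D^2w(0)|+d^\sigma[D^2w]_{C^{0,\sigma}(B_d)}\leq C,
$$
and \eqref{eq:inner} follows. This argument used only the ball $B_4$, so it can be centered at any point of $B_1\setminus\Gamma$. Hence $|D^2w|\leq C$ in $B_1\setminus\Gamma$, while $D^2w=0$ a.e.\ on $\Gamma\subset\{w=0\}$.
\end{proof}

Let $\mathcal K$ be the set of kernels $K=P(x)/|x|^{n+4}$, where $P$ is a homogeneous harmonic cubic polynomial with $\|P\|_{L^2(\partial B_1)}=1$. On every sphere $\partial B_r$, such a kernel is orthogonal to all polynomials of degree at most two.

\begin{lem}\label{lem:reduction}
If $D^2v$ is differentiable at the origin, then
$$
|D^3v(0)|\leq C(1+E),\qquad\text{where } E:=\sup_{K\in\mathcal K}\ \sup_{d<r<1}\bigg|\int_{R_{r,1}}K\,Dw\,dx\bigg|
$$
and $E:=0$ if $d=1$.
\end{lem}

\begin{proof}
Let $K=P/|x|^{n+4}\in\mathcal K$. Since $Dw$ is Lipschitz and $a,h\in C^{1,\sigma}$,
$$
\Delta v=a(0)\cdot Dw+(\text{an affine function})+O(|x|^{1+\sigma})\quad\text{in }B_1.
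$$
Affine functions integrate to zero against $K$ on every ring $R_{r,s}$, and $|K|\leq C|x|^{-n-1}$. For the same two reasons, \eqref{eq:inner} gives $|\int_{R_{r,d}}K\,Dw\,dx|\leq C$ if $0<r<d$. Therefore
$$
\bigg|\int_{R_{r,1}}K\Delta v\,dx\bigg|\leq C(1+E)\quad\text{for all }r\in(0,1).
$$
Let $Q$ be the homogeneous cubic term in the Taylor expansion of $v$ at the origin, and apply \eqref{eq:green} with $f=v$, $k=3$ and $s=1$. The boundary term at $t=1$ is $O(1)$. The one at $t=r$ tends to $(n+4)\int_{\partial B_1}PQ$ as $r\to0$, because the lower order terms of the expansion are orthogonal to $P$. Hence $|\int_{\partial B_1}PQ|\leq C(1+E)$.

Write $Q=Q_0+|x|^2\,b\cdot x$ with $Q_0$ harmonic and $b\in\R^n$. As $P$ was arbitrary, $\|Q_0\|_{L^2(\partial B_1)}\leq C(1+E)$. Moreover $(2n+4)b=D\Delta v(0)$, which is $O(1)$ because $\|a\cdot Dw+h\|_{C^{0,1}(B_1)}\leq C$.
\end{proof}

\subsection{Optimal regularity in two dimensions}

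It remains to bound $E$.

\begin{prop}\label{prop:2d}
If $n=2$, then $E\leq C$.
\end{prop}

\begin{proof}
Write $z=x_1+ix_2$, and fix $r\in(d,1)$. The kernels in $\mathcal K$ are bounded linear combinations of the real and imaginary parts of $z^{-3}$. Since $w$ is real, it suffices to bound the integrals of $z^{-3}\bar\partial w$ and $z^{-3}\partial w$ over $R_{r,1}$.

As $z^{-3}$ is holomorphic, Stokes' theorem gives, for Lipschitz $F$ and $s>r$,
\begin{equation}\label{eq:stokes}
\bigg|\int_{R_{r,s}}\frac{\bar\partial F}{z^3}\,dx\bigg|
=\frac12\bigg|\oint_{\partial R_{r,s}}\frac{F}{z^3}\,dz\bigg|
\leq2\pi\max_{\partial R_{r,s}}\frac{|F|}{|z|^2}.
\end{equation}
Taking $F=w$ and $s=1$, and using \eqref{eq:outer}, we bound the first integral.

We split the second integral at the radius $s:=\min\{1,\max\{r,\gamma\}\}$. In $R_{s,1}$ we have $\gamma\leq|z|$, so $|\partial w|\leq C|z|^2$ by \eqref{eq:outer}, and
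$$
\bigg|\int_{R_{s,1}}\frac{\partial w}{z^3}\,dx\bigg|\leq C\int_{B_1}\frac{dx}{|z|}\leq C.
$$
If $s=r$ we are done. Otherwise $0<s\leq\gamma$, and \eqref{eq:outer} gives $|\partial w|\leq C\gamma|z|$ in $\overline{R_{r,s}}$. The function $(\partial w)^2$ is Lipschitz, and $Dw=0$ on $\{w=0\}$, so
$$
2\bar\partial\big[(\partial w)^2\big]=\partial w\,\Delta w=g\,\partial w=g(0)\,\partial w+O(\gamma|z|^2)\quad\text{a.e.\ in }R_{r,s}.
$$
By \eqref{eq:stokes} with $F=(\partial w)^2$,
$$
\gamma\,\bigg|\int_{R_{r,s}}\frac{\partial w}{z^3}\,dx\bigg|\leq C\gamma^2+C\gamma\int_{B_1}\frac{dx}{|z|}\leq C\gamma.
$$
Dividing by $\gamma$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
By Theorem \ref{thm:DF}, $u$ is continuous, so $u^{-1}(\cN)$ is open. Given a point of this set, translate it to the origin and dilate so that $\overline{B_6}\subset u^{-1}(\cN)$. Let $v$ be a component of $\Pi\circ u$. By Lemma \ref{lem:system}, $D^2v\in W^{1,p}(B_6)$ for all $p<\infty$, so $D^2v$ is differentiable at a.e.\ $x\in B_1$. Lemma \ref{lem:reduction} and Proposition \ref{prop:2d}, centered at such a point, give $|D^3v(x)|\leq C$ with $C$ independent of $x$.
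\end{proof}

\appendix

\section{Generalization to higher dimensions}\label{app:nd}

Only Proposition \ref{prop:2d} has to be replaced in order to prove Theorem \ref{thm:nd}. We shall deduce the bound on $E$ from a property of solutions to
\begin{equation}\label{eq:normalized}
\Delta w=g\chi_{\{w>0\}},\quad w\geq0,\quad|g(x)-1|\leq\tfrac12|x|\quad\text{in }B_1,\qquad0\in\partial\{w>0\}.
\end{equation}

\begin{prop}\label{prop:nd}
Let $w$ satisfy \eqref{eq:normalized}, and put $\Lambda:=\{w=0\}$. Let $L\in C(\R^n\setminus\{0\})$ be even, with $|L|\leq|x|^{-n}$ and with mean zero on every sphere $\partial B_r$. Then
$$
\bigg|\int_{\Lambda\cap R_{r,1}}L\,dx\bigg|\leq C(n)\quad\text{for all }r\in(0,1).
$$
\end{prop}

The proof has two parts. Down to the first scale at which $w$ is close to a half-space solution, we show that the density of $\Lambda$ is integrable against $dr/r$. Here we follow the projection of $w$ onto harmonic quadratics, in the spirit of \cite{ALS}. The monotonicity that we use is akin to Monneau's formula \cite{Mon03} and to arguments for the uniqueness of blow-ups in no-sign problems, cf.\ \cite{CFL}. Below that scale, $\Lambda$ approaches half-spaces at a geometric rate, and even kernels cancel on half-spaces, as in \cite{MOV}.

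Until the proof of the proposition is complete, $w$ satisfies \eqref{eq:normalized} and constants depend only on $n$. By \eqref{eq:harnack}, $w+|x||Dw|\leq C|x|^2$ in $B_{1/2}$. We use two classical facts \cite{Caff,PSU}.
\begin{itemize}
\item[(F1)] If $y\in\overline{\{w>0\}}$ and $B_t(y)\Subset B_1$, then $\sup_{B_t(y)}w\geq t^2/(4n)$.
\item[(F2)] Let $0\leq U\leq C|x|^2$ solve $\Delta U=\chi_{\{U>0\}}$ in $\R^n$, with $0\in\partial\{U>0\}$. Then $U$ is convex. If $\{U=0\}$ has positive density at $0$, then $U(t_jx)/t_j^2\to\frac12(x\cdot e)_+^2$ locally uniformly, for some $t_j\to0$ and some unit vector $e$.
\end{itemize}
Set $w_r(x):=w(rx)/r^2$, and define the flatness at scale $r$ by
$$
\beta(r):=\inf\Big\{\|w_r-\tfrac12\ell_+^2\|_{L^\infty(B_1)}:\ \ell\text{ affine},\ |D\ell|=1\Big\}.
$$
The next lemma is an improvement of flatness of a familiar kind, cf.\ \cite{Mon09,DeSilva}. We include a proof because we need uniform constants.

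\begin{lem}\label{lem:flat}
There are $\theta,\e_0\in(0,\frac18)$, depending only on $n$, with the following property. If $\e\leq\e_0$, $r\leq\e^2$ and $\beta(r)<\e$, then $\beta(\theta r)<\e/2$, and $\Lambda\cap B_{r/2}$ differs from a half of the ball $B_{r/2}$ by a set of measure at most $C\sqrt\e\,r^n$.
\end{lem}

\begin{proof}
Choose $\ell$ such that $\vp:=(w_r-\frac12\ell_+^2)/\e$ satisfies $|\vp|\leq1$ in $B_1$. Let $t:=\sqrt{8n\e}$, which we may assume to be at most $\frac18$. Then $w_r>0$ in $B_1\cap\{\ell\geq t\}$. If $y\in B_{1/2}$ and $\ell(y)\leq-t$, then $w_r\leq\e<t^2/(4n)$ in $B_t(y)$, so $y\notin\overline{\{w_r>0\}}$ by (F1). In particular $|\ell(0)|<t$. After a rotation $\ell=x_n+\ell(0)$, and in $B_{1/2}$ we have
$$
w_r=\ell_+=0\quad\text{if }x_n\leq-2t,\qquad w_r>0\text{ and }\ell>0\quad\text{if }x_n\geq2t.
$$
This proves the assertion on $\Lambda$, and shows that $|\Delta\vp|\leq\e$ in $B_{1/2}\cap\{x_n>2t\}$.

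Where $\vp>0$ we have $w_r>0$, and so $\Delta\vp\geq-\e$. Where $\vp<0$ we have $\ell>0$, and so $\Delta\vp\leq\e$. Write $x=(x',x_n)$ and $\xi:=x_n+2t$. For $|y'|<\frac14$, consider the barrier
$$
\psi:=64\big(|x'-y'|^2+n\xi(2-\xi)\big)\quad\text{in }B_{1/2}\cap\{\xi>0\}.
$$
It is nonnegative, and $\Delta\psi=-128$. On the flat part of the boundary $\vp=0$. On the spherical part either $|x'|\geq\frac38$ or $x_n\geq\frac14$, so $\psi\geq1$. The maximum principle, applied in the sets $\{\pm\vp>\psi\}$, gives $|\vp|\leq\psi$. Evaluating at $x'=y'$, we find
\begin{equation}\label{eq:barrier}
|\vp|\leq128n\,(x_n+2t)_+\quad\text{in }B_{1/4}.
\end{equation}

Consider any sequence of such functions $\vp$ with $\e\to0$. By \eqref{eq:barrier} and interior estimates, a subsequence converges locally uniformly in $B_{1/4}$. The limit $\vp_0$ is bounded by $1$, vanishes for $x_n\leq0$, and is harmonic for $x_n>0$. By odd reflection, there is an affine function $b=b(x')$ such that $|\vp_0-(x_n)_+b|\leq C_0|x|^3$ in $B_{1/8}$, where $C_0=C_0(n)$. The affine function $\tilde\ell:=(\ell+\e b)/\sqrt{1+\e^2|Db|^2}$ has unit gradient, and
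$$
\tfrac12\tilde\ell_+^2=\tfrac12\ell_+^2+\e(x_n)_+b+o(\e)\quad\text{uniformly in }B_1.
$$
Fix $\theta<\frac18$ with $C_0\theta\leq\frac14$. Along the subsequence, $|w_r-\frac12\tilde\ell_+^2|\leq\frac14\e\theta^2+o(\e)$ in $B_\theta$, so eventually $\beta(\theta r)<\e/2$. Thus there is no sequence of counterexamples with $\e\to0$, which proves the existence of $\e_0$.
\end{proof}

Let $q_r$ be the orthogonal projection in $L^2(\partial B_1)$ of $x\cdot Dw_r+nw_r$ onto the homogeneous harmonic quadratic polynomials. Note that $|q_r|\leq C$ on $\partial B_1$ for $r<\frac12$.

\begin{lem}\label{lem:dichotomy}
There is $\kappa\in(0,\e_0^2]$, depending only on $n$, with the following property. If $r\leq\kappa$ and $\beta\geq\e_0$ on $[\kappa r,r]$, then $q_r\leq-\frac12$ on $\partial B_1\cap\{w_r=0\}$.
\end{lem}

\begin{proof}
Otherwise, for $\kappa=1/k$ and all large $k$, the claim fails for some solution $w^k$, radius $r_k\leq1/k$ and point $x_k\in\partial B_1$. Along a subsequence, $x_k\to\bar x$ and $w^k_{r_k}\to U$ in $C^1_{loc}(\R^n)$ and weakly in $W^{2,p}_{loc}(\R^n)$. Then $U(\bar x)=0$, and $U$ is as in (F2), where $0\in\partial\{U>0\}$ follows from (F1).

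If the convex set $\{U=0\}$ has interior points, it has positive density at $0$. By (F2) there is then a fixed $t\in(0,1)$ such that $w^k$ satisfies $\beta(tr_k)<\e_0$ for large $k$, contrary to the assumption.

Hence $\{U=0\}$ is a null set, $\Delta U=1$, and $U$ is a quadratic form by Liouville's theorem. So the projections $q^k_{r_k}$ converge to $(n+2)\big(U-\frac{|x|^2}{2n}\big)$. This gives $q^k_{r_k}(x_k)\to-\frac{n+2}{2n}<-\frac12$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nd}]
Let $r_0:=\sup\{t\in(0,\kappa]:\beta(t)<\e_0\}$, with $r_0:=0$ if this set is empty.

\smallskip
\noindent\emph{Step 1: Scales above $r_0$.}
By \eqref{eq:green} with $k=2$, the map $t\mapsto q_t$ is locally Lipschitz. Moreover, for a.e.\ $t$ and every homogeneous harmonic quadratic $P$,
$$
t\frac{d}{dt}\int_{\partial B_1}Pq_t\,d\omega=\int_{\partial B_1}P(\omega)\,\Delta w(t\omega)\,d\omega.
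$$
Now $\Delta w=1-\chi_\Lambda+O(|x|)$, and $q_t$ has mean zero. So Lemma \ref{lem:dichotomy} gives, for a.e.\ $t\in(r_0/\kappa,\kappa)$,
$$
t\frac{d}{dt}\int_{\partial B_1}q_t^2\,d\omega
=-2\int_{\partial B_1}q_t(\omega)\chi_\Lambda(t\omega)\,d\omega+O(t)
\geq\int_{\partial B_1}\chi_\Lambda(t\omega)\,d\omega-Ct.
$$
We integrate against $dt/t$. Since $q_t$ is bounded,
$$
\int_{\Lambda\cap R_{r_0/\kappa,\kappa}}|L|\,dx\leq\int_{\Lambda\cap R_{r_0/\kappa,\kappa}}\frac{dx}{|x|^n}\leq C.
$$
The integral of $|L|$ over $R_{\kappa,1}$ is also bounded. If $r_0=0$, this finishes the proof.

\smallskip
\noindent\emph{Step 2: Scales below $r_0$.}
If $r_0>0$, choose $t_0\in(r_0/2,r_0]$ with $\beta(t_0)<\e_0$. The integral of $|L|$ over $R_{t_0/2,\,r_0/\kappa}$ is bounded, since the ratio of the radii is at most $4/\kappa$. Put $t_k:=\theta^kt_0$ and $\e_k:=2^{-k}\e_0$. Then $t_k\leq\e_k^2$, so by induction Lemma \ref{lem:flat} applies at every scale $t_k$ with $\e=\e_k$. Being even and of mean zero, $L$ integrates to zero on every hemisphere centered at the origin. Therefore
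$$
\bigg|\int_{\Lambda\cap R_{r,1}\cap R_{t_{k+1}/2,\,t_k/2}}L\,dx\bigg|\leq C\,t_{k+1}^{-n}\sqrt{\e_k}\,t_k^n\leq C2^{-k/2},
$$
and we conclude by summing over $k\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nd}]
We return to the setting and the constants of Subsection \ref{sec:general}. As in the proof of Theorem \ref{thm:2d}, it suffices to show that $E\leq C$. Fix $K\in\mathcal K$, an index $j$ and $r\in(d,1)$, and put $L:=|x|^2D_jK$.

The function $D_jK$ is even, harmonic and homogeneous of degree $-n-2$. Its spherical mean is a radial harmonic function of the same degree, and hence is zero. So $L$ is even, homogeneous of degree $-n$ and of mean zero on spheres, and $\Delta L=-(2n+8)D_jK$. We integrate by parts, bounding the boundary terms by \eqref{eq:outer}, and obtain
$$
(2n+8)\int_{R_{r,1}}K\,D_jw\,dx=\int_{R_{r,1}}L\,\Delta w\,dx+O(1).
$$

Choose $x_0\in\Gamma$ with $|x_0|=2d<2r$. The function $L\chi_{R_{r,1}}$ has total variation at most $C/r$, so translating it by $x_0$ changes it by at most $C$ in $L^1$. Since $\Delta w$ is bounded and $g$ is Lipschitz,
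\begin{align*}
\int_{R_{r,1}}L\,\Delta w\,dx&=\int_{R_{r,1}}L(x)\,\Delta w(x_0+x)\,dx+O(1)\\
&=-g(x_0)\int_{R_{r,1}}L(x)\,\chi_{\{w=0\}}(x_0+x)\,dx+O(1).
\end{align*}
We have $g(x_0)\geq0$. Indeed, otherwise $w$ would be superharmonic near its minimum point $x_0$, and so would vanish near $x_0$. If $g(x_0)=0$, we are done.

If $g(x_0)>0$, let $\lambda:=g(x_0)/(2\|g\|_{C^{0,1}(B_5)})\leq\frac12$. The function $w(x_0+\lambda x)/(g(x_0)\lambda^2)$ satisfies \eqref{eq:normalized}, with coefficient $g(x_0+\lambda x)/g(x_0)$. By Proposition \ref{prop:nd} and the homogeneity of $L$, the region $|x|<\lambda$ contributes at most $C$ to the last integral. The region $\lambda\leq|x|<1$ contributes at most $C\log(1/\lambda)$. Since $g(x_0)\leq C\lambda$, we conclude that $E\leq C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS} J. Andersson, E. Lindgren and H. Shahgholian, \emph{Optimal regularity for the no-sign obstacle problem}, Comm. Pure Appl. Math. \textbf{66} (2013), 245--262.

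\bibitem{Caff} L. A. Caffarelli, \emph{The obstacle problem revisited}, J. Fourier Anal. Appl. \textbf{4} (1998), 383--402.

\bibitem{CFL} S. Chen, Y. Feng and Y. Li, \emph{A note on the singular set of the no-sign obstacle problem}, preprint (2022).

\bibitem{DeSilva} D. De Silva, \emph{Free boundary regularity for a problem with right hand side}, Interfaces Free Bound. \textbf{13} (2011), 223--238.

\bibitem{Duz} F. Duzaar, \emph{Variational inequalities and harmonic mappings}, J. Reine Angew. Math. \textbf{374} (1987), 39--60.

\bibitem{DF} F. Duzaar and M. Fuchs, \emph{Optimal regularity theorems for variational problems with obstacles}, Manuscripta Math. \textbf{56} (1986), 209--234.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine properties of functions}, CRC Press, 1992.

\bibitem{FGKS} A. Figalli, A. Guerra, S. Kim and H. Shahgholian, \emph{Constraint maps: insights and related themes}, La Matematica \textbf{5} (2026); arXiv:2506.23608.

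\bibitem{FKS} A. Figalli, S. Kim and H. Shahgholian, \emph{Constraint maps with free boundaries: the obstacle case}, Arch. Ration. Mech. Anal. \textbf{248} (2024); arXiv:2302.07970. Statement numbers refer to the arXiv version.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{Helein} F. H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge University Press, 2002.

\bibitem{Liu} Y. Liu, \emph{The sharp $C^{1,1}$ target threshold for minimizing constraint maps}, arXiv:2609.08952.

\bibitem{MOV} J. Mateu, J. Orobitg and J. Verdera, \emph{Extra cancellation of even Calder\'on--Zygmund operators and quasiconformal mappings}, J. Math. Pures Appl. \textbf{91} (2009), 402--431.

\bibitem{Mon03} R. Monneau, \emph{On the number of singularities for the obstacle problem in two dimensions}, J. Geom. Anal. \textbf{13} (2003), 359--389.

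\bibitem{Mon09} R. Monneau, \emph{Pointwise estimates for Laplace equation. Applications to the free boundary of the obstacle problem with Dini coefficients}, J. Fourier Anal. Appl. \textbf{15} (2009), 279--335.

\bibitem{PSU} A. Petrosyan, H. Shahgholian and N. Uraltseva, \emph{Regularity of free boundaries in obstacle-type problems}, Graduate Studies in Mathematics 136, Amer. Math. Soc., 2012.

\bibitem{Sakai} M. Sakai, \emph{Null quadrature domains}, J. Analyse Math. \textbf{40} (1981), 144--154.

\end{thebibliography}

\end{document}
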